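# A short proof of global existence for the Serre–Green–Naghdi equations with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Guelmame's theorem on global dissipative weak solutions of the Serre–Green–Naghdi equations with surface tension. We approximate the system by adding one local term to the pressure. Along a characteristic, the gradient obeys a Riccati equation whose forcing is essentially an energy flux. A weighted time integral of the forcing therefore has bounded variation across characteristics, and strong compactness reduces to uniqueness for a linear ODE. The proof also gives monotonicity of the energy and an endpoint weak-$L^3$ gradient bound.

## 1. Introduction

Fix $g,\gamma,\bar h>0$. The Serre–Green–Naghdi equations with surface tension, for the depth $h>0$ and the velocity $u$, are
$$
h_t+(hu)_x=0,\qquad \mathcal L_h\big(u_t+uu_x+3\gamma h^{-2}h_x\big)+\big(\mathcal C+F(h)\big)_x=0,
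$$
where
$$
\mathcal L_h=h-\tfrac13\partial_xh^3\partial_x,\qquad 
\mathcal C=\tfrac23h^3u_x^2-\tfrac32\gamma h_x^2,\qquad 
F(h)=\tfrac g2(h^2-\bar h^2)-3\gamma\ln(h/\bar h).
$$
The energy is $E=\int_{\mathbb R}\mathcal E\,dx$, where
$$
\mathcal E=e+\tfrac16h^3u_x^2+\tfrac\gamma2h_x^2,\qquad e=\tfrac12hu^2+\tfrac g2(h-\bar h)^2 .
$$
Throughout, $C$ denotes positive constants depending only on $g,\gamma,\bar h$ and the initial energy $E_0$.

**Theorem.** *Let $(h_0-\bar h,u_0)\in H^1(\mathbb R)^2$ have positive depth and energy $E_0<\sqrt{g\gamma}\,\bar h^2$. There is a continuous pair $(h,u)$ on $[0,\infty)\times\mathbb R$ with these initial values such that*
$$
C^{-1}\le h\le C,\qquad (h-\bar h,u)\in L^\infty([0,\infty);H^1)\cap \mathrm{Lip}([0,\infty);L^2),
$$
*and the following hold.*

**(i)** *We have $h_t+(hu)_x=0$ in $L^2$, and for all $\varphi\in C_c^\infty((0,\infty)\times\mathbb R)$,*
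$$
\iint\Big[\big(u_t+uu_x+3\gamma h^{-2}h_x\big)\mathcal L_h\varphi-\big(\mathcal C+F(h)\big)\varphi_x\Big]\,dx\,dt=0 .
$$

**(ii)** *The map $t\mapsto(h-\bar h,u)(t)\in H^1$ is right-continuous at every $t\ge0$, and $E(t)$ is nonincreasing. In particular, $E(t)\le E_0$ for all $t$.*

**(iii)** *Almost everywhere, $u_x\pm\sqrt{3\gamma}\,h^{-3/2}h_x\le C(1+1/t)$.*

**(iv)** *Let $V=|h_t|+|h_x|+|u_t|+|u_x|$ and $S=[s,s+1]\times\mathbb R$ with $s\ge0$. For $k>0$ and $0\le\alpha<1$,*
$$
\big|S\cap\{V>k\}\big|\le Ck^{-3},\qquad \iint_SV^{2+\alpha}\,dx\,dt\le \frac C{1-\alpha}.
$$

### Previous work

Smooth solutions of arbitrarily small energy can blow up [6]. Guelmame [5, Theorem 3.2] proved the theorem above with two differences. In (ii), he has $E(t)\le E_0$ in place of monotonicity. In (iv), he has an $L^{2+\alpha}$ bound on compact subsets of $(0,\infty)\times\mathbb R$.

To my knowledge, his is the only previous proof. It follows the Young-measure method of Xin–Zhang [12] and Zhang–Zheng [13], which is also used in [7]. For the variational wave equation, which has no nonlocal term, Bressan and Huang [3] construct dissipative solutions by Kolmogorov–Riesz estimates for a discontinuous semilinear system in characteristic coordinates.

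### What is new

The main contribution is the proof, which rests on two observations.

1. A single artificial pressure prevents blow-up in both characteristic families. It dissipates energy and leaves the mass equation unchanged.
2. The energy that crosses a characteristic up to a given time is a difference of bounded monotone functions of the characteristic's starting point. This makes the integrated forcing of the Riccati equation compact.

They lead to the following simplifications.

| Step | In [5] | Here |
|---|---|---|
| Nonlocal term | About ten estimates for $\mathcal L_h^{-1}$ | The Lax–Milgram estimate |
| Approximation | Truncated Riccati equations, with nonlocal correctors in both equations | One local term in the pressure |
| Higher integrability | Mass coordinates and two inequalities coupling both families | One inequality along a characteristic |
| Strong compactness | Young measures, compensated compactness, a weak-limit lemma for the nonlocal term, and two renormalisations | Compactness of $BV$ in $L^1$, and uniqueness for a linear ODE |

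The improvements in (ii) and (iv) are by-products.

### Credits and tools

The variables $P,Q$, their Riccati equations, and the use of the flux bound (3.3) to prove (iii) come from [5]. The cut-off function and the use of odd multipliers for higher integrability are modelled on [12, 13]. Quadratic artificial pressure is due to von Neumann and Richtmyer [11]. Elliptic equations for the pressure are familiar in numerical work, for example [8]. The square root of the Jacobian linearises the Hunter–Saxton equation [9], and characteristics that stay merged after collapse appear in [2].

Apart from basic real and functional analysis, we use three textbook facts:

- the linear transport estimate (2.5) below;
- bounded subsets of $BV$ of a rectangle are precompact in $L^1$ [4, §5.2];
- the substitution rule holds for nondecreasing absolutely continuous maps [10, Chapter 7].

No result of [5] is assumed.

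## 2. The approximate problem

Write $r_\pm=\max(\pm r,0)$, and set
$$
c=\sqrt{3\gamma/h},\qquad \lambda=u-c,\qquad \eta=u+c,\qquad P=hu_x-ch_x,\qquad Q=hu_x+ch_x .
$$
Then
$$
\mathcal E=e+\frac h{12}(P^2+Q^2),\qquad \mathcal C=\frac h{24}(P^2+14PQ+Q^2),\qquad \lambda_x=\frac{P+3Q}{4h}. \tag{2.1}
$$
For an integer $n\ge1$, put
$$
\nu=3\big((P+Q+n)_-\big)^2,\qquad N=\mathcal C+F(h)+\frac{h\nu}{24}.
$$
Our approximate system is
$$
h_t+(hu)_x=0,\qquad u_t+uu_x+3\gamma h^{-2}h_x=A, \tag{2.2}
$$
where $A$ and an auxiliary pressure $p$ are determined by
$$
A=-p_x/h,\qquad A_x=3h^{-3}(N-p). \tag{2.3}
$$
These relations give $\mathcal L_hA=-N_x$. So (2.2) is the original system with the extra pressure $h\nu/24$.

The weak form of (2.3) is
$$
\int\big(3h^{-3}p\phi+h^{-1}p_x\phi_x\big)\,dx=\int3h^{-3}N\phi\,dx\qquad(\phi\in H^1). \tag{2.4}
$$
Since $L^1+L^2\subset H^{-1}$, the Lax–Milgram theorem gives a unique solution, with $\|p\|_{H^1}\lesssim\|N\|_{L^1+L^2}$. The constant depends only on upper bounds for $h$ and $1/h$.

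The reflection $(h,u)(t,x)\mapsto(h,-u)(t,-x)$ preserves the system and exchanges $P$ and $Q$. We therefore prove statements for $P$ only.

### Local solutions

We recall the standard theory of the linear equation $\theta_t+\lambda\theta_x=\sigma$ on a bounded time interval; see [1, Chapter 3]. Let $\lambda$ be bounded and continuous, with $\lambda_x\in L^\infty_tH^1$. Let $j\in\{1,2\}$, $\theta(0)\in H^j$ and $\sigma\in L^\infty_tH^j$. Then there is a unique solution in $L^\infty_tH^j\cap\mathrm{Lip}_tH^{j-1}$, and
$$
\|\theta(t)\|_{H^j}\le \exp(\ell_jt)\Big(\|\theta(0)\|_{H^j}+\int_0^t\|\sigma\|_{H^j}\Big). \tag{2.5}
$$
Here $\ell_1$ and $\ell_2$ are absolute multiples of $\sup_t\|\lambda_x\|_{L^\infty}$ and $\sup_t\|\lambda_x\|_{H^1}$, respectively. This is the $L^2$ energy estimate for $\theta$ and its first $j$ derivatives.

**Lemma 1.** *For initial data with $(h-\bar h,u)\in H^2$ and $\inf h>0$, system (2.2)–(2.3) has a solution on some interval $[0,T]$, with $\inf h>0$ and $(h-\bar h,u)\in L^\infty_tH^2\cap\mathrm{Lip}_tH^1$. For fixed $n$, the time $T$ depends only on upper bounds for the initial $H^2$ norm and the initial value of $\sup(1/h)$.*

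*Proof.* Let $\bar c=\sqrt{3\gamma/\bar h}$ and $U=\big(u+2(c-\bar c),\,u-2(c-\bar c)\big)$. Then $u,c,\lambda,\eta$ are affine in $U$, we have $U_x=(P,Q)/h$, and (2.2) is equivalent to
$$
U_t+\operatorname{diag}(\lambda,\eta)\,U_x=(A,A). \tag{2.6}
$$
Choose $\rho$ so that initially $\|U\|_{H^2}\le\rho/2$ and $c\ge2/\rho$. The set $B=\{U:\|U\|_{H^2}\le\rho,\ c\ge1/\rho\}$ is complete in the $H^1$ metric.

The quantity $N$ is a locally Lipschitz function of $(U,U_x)$ that vanishes at the origin. Hence, for $U,U'\in B$,
$$
\|N\|_{H^1}\le C_\rho,\qquad \|N-N'\|_{L^2}\le C_\rho\|U-U'\|_{H^1}.
$$
Subtracting the two equations (2.4) and testing with $p-p'$ gives $\|p-p'\|_{H^1}\le C_\rho\|U-U'\|_{H^1}$. Then (2.3) yields
$$
\|A\|_{H^2}\le C_\rho,\qquad\|A-A'\|_{H^1}\le C_\rho\|U-U'\|_{H^1}.
$$

For $U\in C([0,T];B)$, let $\Gamma U$ solve (2.6) with the given initial data and with $\lambda,\eta,A$ frozen at $U$. For small $T$, (2.5) with $j=2$ gives $\|\Gamma U\|_{H^2}\le\rho$. The equation then bounds $\partial_t\Gamma U$ in $H^1$, so the condition $c\ge1/\rho$ also persists for small $T$.

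The difference $\Gamma U-\Gamma U'$ solves a transport system with zero data and a source of $H^1$ norm at most $C_\rho\|U-U'\|_{H^1}$. By (2.5) with $j=1$, $\Gamma$ is a contraction for small $T$. ∎

By (2.6) and the inequality
$$
\|\theta\|_{L^\infty}^2\le\|\theta\|_{L^2}\|\theta_x\|_{L^2}, \tag{2.7}
$$
these solutions are $C^1$ in $(t,x)$. Moreover, $P,Q\in L^\infty_tH^1\cap\mathrm{Lip}_tL^2$. This regularity justifies the calculations below.

### The Riccati equation and the energy

Put
$$
a=\frac1{8h},\qquad M=3h^{-2}(F(h)-p).
$$
The mass equation reads $h_t+\lambda h_x=-Q$. Differentiating the first component of (2.6) therefore gives
$$
P_t+\lambda P_x=hA_x-a(2P^2+14PQ).
$$
By (2.1) and (2.3), $hA_x=a(P^2+14PQ+Q^2+\nu)+M$. Hence
$$
P_t+\lambda P_x=a(Q^2-P^2+\nu)+M . \tag{2.8}
$$

It follows that
$$
(hP^2)_t+(\lambda hP^2)_x=\tfrac14PQ(Q-P)+\tfrac14P\nu+2hPM.
$$
When we add the same identity for $Q$, the cubic terms cancel:
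$$
\Big[\frac h{12}(P^2+Q^2)\Big]_t+\Big[\frac h{12}(\lambda P^2+\eta Q^2)\Big]_x=\frac{(P+Q)\nu}{48}+u_x(F-p).
$$
The second equation in (2.2) reads $h(u_t+uu_x)+ghh_x=(F-p)_x$. With the mass equation, it gives
$$
e_t+\Big[ue+\frac g2u(h^2-\bar h^2)\Big]_x=u(F-p)_x .
$$
Adding the last two identities, we obtain
$$
\mathcal E_t+\mathcal D_x=-\delta,\qquad \delta=-\frac{(P+Q)\nu}{48}\ge\frac{n\nu}{48}\ge0, \tag{2.9}
$$
where
$$
\mathcal D=\frac h{12}(\lambda P^2+\eta Q^2)+u\big(e+p+3\gamma\ln(h/\bar h)\big).
$$

### Uniform bounds

By (2.7), every state of positive depth satisfies
$$
\sqrt{g\gamma}\,\|h-\bar h\|_{L^\infty}^2\le E.
$$
As data for the $n$-th problem, take mollifications of $(h_0,u_0)$ that converge in $H^1$. For large $n$, their energy is at most $E_*=\frac12(E_0+\sqrt{g\gamma}\,\bar h^2)$. By (2.9), $E(t)\le E_*<\sqrt{g\gamma}\,\bar h^2$. So, as long as the solution exists,
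$$
C^{-1}\le h\le C,\qquad\|(h-\bar h,u)(t)\|_{H^1}\le C,\qquad\iint\nu\,dx\,dt\le \frac Cn . \tag{2.10}
$$
Since $\nu\le6(P^2+Q^2)$, the function $N$ is bounded in $L^1+L^2$. Thus (2.2)–(2.4) give, at each time,
$$
\|(p,M)\|_{H^1}+\|(A,h_t,u_t)\|_{L^2}+\|A\|_{L^\infty}+\|\mathcal D\|_{L^1}\le C. \tag{2.11}
$$
For the $L^\infty$ bound we used $|A(x)|\le\int_x^{x+1}(|A|+|A_x|)$.

## 3. Estimates along characteristics

Let $X(t,\xi)$ solve $\dot X=\lambda(t,X)$ with $X(0,\xi)=\xi$. Each $X(t,\cdot)$ is an increasing $C^1$ diffeomorphism, and $|\dot X|\le C$. When we work in the variables $(t,\xi)$, functions of $(t,x)$ are evaluated at $x=X(t,\xi)$, and a dot denotes $\partial_t$ at fixed $\xi$. Then
$$
\dot h=-Q,\qquad \dot P=-aP^2+f+a\nu,\qquad f:=aQ^2+M. \tag{3.1}
$$
The equation for $P$ holds for almost every $\xi$ by (2.8), and hence for every $\xi$ by continuity of its integrated form.

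The energy flux through a characteristic is
$$
\mathcal D-\lambda\mathcal E=\frac{ch}6Q^2+H,\qquad H=ce+u\big(p+3\gamma\ln(h/\bar h)\big).
$$
By (2.10) and (2.11), $\|H(t)\|_{H^1(dx)}\le C$. Integrating (2.9) over the region to the left of the characteristic gives
$$
\int_0^t\Big(\frac{ch}6Q^2+H\Big)ds=\int_{-\infty}^\xi\mathcal E(0,x)\,dx-\int_{-\infty}^{X(t,\xi)}\mathcal E(t,x)\,dx-\int_0^t\!\!\int_{-\infty}^{X(s,\xi)}\delta\,dx\,ds. \tag{3.2}
$$
*Each of the three integrals on the right lies in $[0,E_*]$ and is nondecreasing in $\xi$.* The monotonicity will give compactness in Section 4. The bound alone gives, for every $\xi$,
$$
\int_s^tQ^2\,dt'\le C(1+t-s)\qquad(0\le s\le t). \tag{3.3}
$$

**Lemma 2.** *The approximate solutions exist for all $t\ge0$, and $P,Q\le C(1+1/t)$.*

*Proof.* We have $(P+Q+n)_-\le|Q|$ when $P\ge0$, and $-P\le(P+Q+n)_-+|Q|+n$ always. Thus
$$
\nu\le3Q^2\quad\text{if }P\ge0,\qquad\qquad P^2\le\nu+3Q^2+3n^2\quad\text{if }P\le0. \tag{3.4}
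$$
So (3.1) gives $\frac d{dt}|P|\le C(Q^2+n^2)$. By (3.3), for fixed $n$, the function $P$ is bounded on bounded time intervals, and so is $Q$.

On such an interval $\lambda_x$ and $\eta_x$ are bounded. The right side of (2.8) has $H^1$ norm at most a constant times $1+\|(P,Q)\|_{H^1}$. By (2.5) with $j=1$ and Gronwall's lemma, $(P,Q)$ stays bounded in $H^1$. Hence $(h-\bar h,u)$ stays bounded in $H^2$, and Lemma 1 with (2.10) continues the solution for all time.

For the upper bound, (3.1) and (3.4) give
$$
\frac d{dt}P_+\le-C^{-1}P_+^2+C(1+Q^2).
$$
Fix $t>0$, let $s=(t-1)_+$, and put $q(r)=P_+(r)-C\int_s^r(1+Q^2)$ for $s\le r\le t$. Then $\dot q\le-C^{-1}q_+^2$. If $q(t)>0$, then $q>0$ and $\frac d{dr}(1/q)\ge C^{-1}$ on $[s,t]$. So in all cases $q(t)\le C/(t-s)$, and (3.3) finishes the proof. ∎

We now linearise the Riccati equation. Define
$$
y=(h^{3/4}X_\xi)^{1/2},\qquad w=Py,\qquad\text{so that}\qquad y^2\,d\xi=h^{3/4}\,dx .
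$$
Since $\frac d{dt}\ln y^2=-\frac{3Q}{4h}+\lambda_x=2aP$, equation (3.1) becomes
$$
\dot y=aw,\qquad\dot w=(f+a\nu)\,y. \tag{3.5}
$$
By (3.4), $\nu w\le3Q^2|w|$. Hence $\frac d{dt}(y^2+w^2)\le C(1+Q^2)(y^2+w^2)$, and (3.3) gives
$$
y^2+w^2\le \exp\big(C(1+t)\big)\big(1+P(0,\xi)^2\big). \tag{3.6}
$$
Lemma 2 and the inequality $f+a\nu\ge M\ge-C$ give the one-sided bounds
$$
\dot y\le C(1+1/t)\,y,\qquad\dot w\ge-Cy. \tag{3.7}
$$

**Lemma 3.** *For every strip $S=[s,s+1]\times\mathbb R$ in the $(t,x)$-plane with $s\geq0$, and every $k>0$,*
$$
|S\cap\{|P|>k\}|\le Ck^{-3}.
$$

*Proof.* Let $\beta(r)=r\min(|r|,k)$. Then $|\beta(r)|\le r^2$ and, with the convention $\beta'(\pm k)=2k$,
$$
0\le\beta'(r)\le2|r|,\qquad 2r\beta(r)-r^2\beta'(r)=kr^2\mathbf 1_{\{|r|>k\}}.
$$
Therefore, for almost every $t$,
$$
\frac d{dt}\big(\beta(P)y^2\big)=\Big[akP^2\mathbf 1_{\{|P|>k\}}+\beta'(P)(f+a\nu)\Big]y^2\ge\Big[ak^3\mathbf 1_{\{|P|>k\}}-2|PM|\Big]y^2 .
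$$
Integrate in $t$ and $\xi$, using $y^2d\xi=h^{3/4}dx$. The claim follows because $P$ and $M$ are bounded in $L^2(dx)$. ∎

## 4. Compactness

The following observation is the heart of the proof.

**Lemma 4.** *Let $b=3/(4ch^2)$ and $G(t,\xi)=\int_0^t(f/b)\,ds$. For every $L>0$, the function $G$ is bounded in $L^\infty\cap BV$ of $(0,L)\times(-L,L)$, uniformly in $n$.*

*Proof.* By (3.3), $\int_0^L|\dot G|\,dt\le C(1+L)$ for every $\xi$. This bounds $G$ and its variation in $t$.

Since $a/b=ch/6$, we have
$$
G(t,\xi)=\int_0^t\Big(\frac{ch}6Q^2+H\Big)ds+\int_0^tK(s,X(s,\xi))\,ds,\qquad K=\frac Mb-H .
$$
By (3.2), the first term has variation at most $3E_*$ in $\xi$. Since $X(s,\cdot)$ is increasing, the variation of the second term on $[-L,L]$ is at most
$$
\int_0^L\int_{X(s,-L)}^{X(s,L)}|K_x|\,dx\,ds .
$$
This is bounded uniformly in $n$, because $\|K(s)\|_{H^1(dx)}\le C$ and $|X(s,\xi)-\xi|\le Cs$. ∎

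From now on, approximate quantities carry the index $n$. We pass to a subsequence with the following four properties.

**(a)** *$(h_n,u_n)\to(h,u)$ locally uniformly on $[0,\infty)\times\mathbb R$.*

Indeed, (2.7), (2.10) and (2.11) give a uniform $C^{1/2}$ bound, so Arzelà–Ascoli applies. The limit has the required initial values. It inherits the bounds $C^{-1}\le h\le C$ and the bounds in $L^\infty_tH^1\cap\mathrm{Lip}_tL^2$. Define $P,Q,a,b$ from $(h,u)$ as before. Then $P_n(t)\rightharpoonup P(t)$ in $L^2$ for every $t$, and $t\mapsto P(t)$ is weakly continuous in $L^2$.

**(b)** *$P_n(0,\cdot)\to P(0,\cdot)$ almost everywhere, and $|P_n(0,\cdot)|\le m$ for some $m\in L^2$.*

This is possible because the initial data converge in $H^1$. By (3.6),
$$
y_n^2+w_n^2\le \exp\big(C(1+t)\big)\big(1+m(\xi)^2\big). \tag{4.1}
$$

**(c)** *$X_n\to X$ locally uniformly.*

Here equicontinuity follows from $|\dot X_n|\le C$, $0<\partial_\xi X_n\le Cy_n^2$ and (4.1).

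**(d)** *For almost every $\xi$, we have $G_n(t,\xi)\to G(t,\xi)$ for almost every $t$, and $\int_0^\infty\nu_ny_n^2\,dt\to0$.*

This follows from Lemma 4 and from $\iint\nu_ny_n^2\,d\xi\,dt=\iint\nu_nh_n^{3/4}\,dx\,dt\le C/n$.

**Lemma 5.** *For almost every $\xi$, there are a continuous function $y(\cdot,\xi)\ge0$ and a right-continuous function $w(\cdot,\xi)$ on $[0,\infty)$ such that*
$$
y_n\to y\ \text{ for every }t,\qquad w_n\to w\ \text{ for almost every }t,\qquad w=0\ \text{ whenever }y=0 .
$$

*Proof.* Fix $\xi$ such that $m(\xi)<\infty$ and (b), (d) hold. All convergences below are on bounded time intervals.

By (a) and (c), $a_n\to a$ and $b_n\to b$ uniformly. Since $b_n$ is a smooth function of $h_n$ and $\dot h_n=-Q_n$, (3.3) shows that $\dot b_n\rightharpoonup\dot b$ in $L^2$. Also $G_n\to G$ boundedly almost everywhere, hence in $L^2$.

Put $v_n=w_n-b_nG_ny_n$. As $f_n=b_n\dot G_n$, system (3.5) becomes
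$$
\dot y_n=a_n(v_n+b_nG_ny_n),\qquad\dot v_n=-G_n(\dot b_ny_n+b_n\dot y_n)+a_n\nu_ny_n. \tag{4.2}
$$
By (3.5) and (4.1), the $y_n$ are uniformly bounded and uniformly Lipschitz. Let $y$ be the locally uniform limit of any subsequence, and let $\tau\in(0,\infty]$ be its first zero. The first inequality in (3.7) and Gronwall's lemma give $y=0$ on $[\tau,\infty)$.

On $[0,T]$ with $T<\tau$, the functions $y_n$ of this subsequence are bounded away from zero. So $\nu_ny_n\to0$ in $L^1(0,T)$ by (d). The other term in $\dot v_n$ is the product of a strongly and a weakly convergent sequence in $L^2$. We can therefore pass to the limit in the integrated form of (4.2). On $[0,\tau)$, the $v_n$ converge to a function $v$, and
$$
\dot y=a(v+bGy),\qquad\dot v=-G\dot b\,y-abG(v+bGy),\qquad (y,v)(0)=h_0(\xi)^{3/8}\big(1,P(0,\xi)\big).
$$
This linear system has locally integrable coefficients on $[0,\infty)$, and they do not depend on the subsequence. Thus $y$ is the first component of its unique solution, continued by zero after its first zero. It follows that the whole sequence $y_n$ converges to $y$.

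Consequently $w_n=\dot y_n/a_n$ converges weakly to $w:=\dot y/a$. By (3.7), the functions $w_n+C\int_0^ty_n$ are nondecreasing, and by (4.1) they are uniformly bounded. A weak limit of such functions has a nondecreasing right-continuous representative, and convergence holds at its interior continuity points. Hence $w$ has a right-continuous representative, and $w_n\to w$ almost everywhere. This representative vanishes at every point of $[\tau,\infty)$. ∎

The limits are measurable, jointly and for each fixed $t$, since $y=\lim y_n$ and $aw$ is the right derivative of $y$. By (4.1), Fubini's theorem and dominated convergence, the following hold in $L^2_{\rm loc}(d\xi)$:

- $y_n(t)\to y(t)$ for every $t$;
- $w_n(t)\to w(t)$ for almost every $t$;
- $t\mapsto(y,w)(t)$ is right-continuous.

**Lemma 6.** *In $L^2_{\rm loc}(dx)$, we have $P_n(t)\to P(t)$ for almost every $t$, and $t\mapsto P(t)$ is right-continuous at every $t\ge0$.*

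*Proof.* Pass to the limit in $\partial_\xi X_n=h_n^{-3/4}y_n^2$. For every $t$, the map $X(t,\cdot)$ is nondecreasing and locally absolutely continuous, with $X_\xi=h^{-3/4}y^2$. It is onto, since $|X-\xi|\le Ct$. The substitution $h^{3/4}dx=y^2d\xi$ therefore remains valid.

For $\xi_1<\xi_2$, consider the identity
$$
\int_{\xi_1}^{\xi_2}wy\,d\xi=\int_{X(t,\xi_1)}^{X(t,\xi_2)}h^{3/4}P\,dx. \tag{4.3}
$$
It holds for each approximation, and so it holds in the limit for almost every $t$. Its left side is right-continuous in $t$, and its right side is continuous by (a). Hence it holds for every $t$.

By substitution, the right side of (4.3) equals $\int_{\xi_1}^{\xi_2}P(t,X)y^2\,d\xi$. Thus $wy=P(t,X)y^2$ for almost every $\xi$. Since $w=0$ where $y=0$, we get $w=P(t,X)y$. Consequently, for every $t$ and every $\phi\in C_c(\mathbb R)$,
$$
\int\phi P^2\,dx=\int\phi(X)\,h^{-3/4}w^2\,d\xi .
$$
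The same formula holds for each approximation. Therefore $\int\phi P_n^2\,dx\to\int\phi P^2\,dx$ for almost every $t$, and $t\mapsto\int\phi P^2\,dx$ is right-continuous. Weak convergence together with convergence of norms implies strong convergence, so both assertions follow from (a). ∎

By symmetry, Lemma 6 also holds for $Q$, along a further subsequence.

## 5. Proof of the theorem

The regularity, the bounds on $h$ and the initial condition were obtained in (a).

**Proof of (ii).** Let $\chi_L$ be the piecewise linear function that equals $0$ for $|x|\le L$ and $1$ for $|x|\ge2L$. By (2.9) and (2.11),
$$
\int\chi_L\,\mathcal E_n(t)\,dx\le\int\chi_L\,\mathcal E_n(0)\,dx+\frac{Ct}L .
$$
Since $\mathcal E_n(0)$ converges in $L^1$, the right side tends to zero as $L\to\infty$, uniformly in $n$ and for bounded $t$. So the $H^1$ tails of the approximations are uniformly small. By weak lower semicontinuity, so are those of the limit.

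With (a) and Lemma 6, this shows that $(h-\bar h,u)$ is right-continuous in $H^1(\mathbb R)$, and that
$$
\|(h_n-h,\,u_n-u)(t)\|_{H^1(\mathbb R)}\to0\quad\text{for almost every }t. \tag{5.1}
$$
The approximate energies are nonincreasing by (2.9). Thus $E$ is nonincreasing on a set of times of full measure. Being right-continuous, it is nonincreasing on $[0,\infty)$.

**Proof of (i).** By (5.1) and (2.10), $\partial_x(h_n,u_n)\to\partial_x(h,u)$ in $L^2((0,T)\times\mathbb R)$ for every $T$. By (2.11), the time derivatives converge weakly in the same space. Hence the mass equation passes to the limit. Moreover,
$$
A_n\rightharpoonup A:=u_t+uu_x+3\gamma h^{-2}h_x\quad\text{in }L^2_{\rm loc},
$$
and
$$
\mathcal L_{h_n}\varphi=h_n\varphi-h_n^2(\partial_xh_n)\varphi_x-\tfrac13h_n^3\varphi_{xx}\to\mathcal L_h\varphi\quad\text{in }L^2.
$$
Since $\nu_n\to0$ in $L^1$, we also have $N_n\to\mathcal C+F(h)$ in $L^1_{\rm loc}$. The relation $\mathcal L_{h_n}A_n=-\partial_xN_n$ gives
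$$
\iint\big(A_n\,\mathcal L_{h_n}\varphi-N_n\varphi_x\big)\,dx\,dt=0,
$$
and we let $n\to\infty$.

**Proof of (iii).** The two expressions are $Q/h$ and $P/h$. The upper bounds of Lemma 2 pass to weak limits.

**Proof of (iv).** By (2.2), $V\le C(|P|+|Q|+|A|)$. Along a subsequence, $(P_n,Q_n)\to(P,Q)$ almost everywhere, so Lemma 3 passes to the limit by Fatou's lemma. By (2.11), $\iint_S|A|^3\le C$. Together these give $|S\cap\{V>k\}|\le Ck^{-3}$. Finally,
$$
\iint_SV^{2+\alpha}=(2+\alpha)\int_0^\infty k^{1+\alpha}\,|S\cap\{V>k\}|\,dk\le\frac32\iint_SV^2+C\int_1^\infty k^{\alpha-2}\,dk\le\frac C{1-\alpha}.
$$
This completes the proof. ∎
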